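\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\CV}{\mathcal V}
\newcommand{\Si}{\Sigma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\fL}{\mathfrak{Lie}}
\newcommand{\wt}{w_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Main result}
\newtheorem*{trans}{Transversality Theorem}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[A short proof of the Giambelli-type formula]
{A short proof of the Giambelli-type formula\\ for subbundles of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

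\begin{abstract}
Let $\CV$ be a rank $n$ subbundle of the tangent bundle of an $m$-manifold, and let $\Si_r$ be the set of points at which, for each $j$, the commutators of length $\le j$ of its sections span at most $r_j$ dimensions. Kazarian and Shapiro expressed the $\mathbb Z_2$-cohomology class dual to $\Si_r$ as a determinant in Stiefel--Whitney classes. We give a short self-contained proof, in which the determinant comes from a single Euler class on a product of projective bundles. The transversality needed for generic subbundles is deduced from the Poincar\'e--Birkhoff--Witt theorem. This works for all $n$ and $m$, and so also proves the transversality conjecture of Kazarian and Shapiro.
\end{abstract}

\maketitle

\section{Preliminaries and results}

\subsection{History and motivation}
The sections of a subbundle $\CV\subset TM$ (a \emph{distribution}) and their repeated commutators generate a flag of subspaces at every point of $M$. At a typical point of a typical distribution this flag grows as fast as skew-symmetry and the Jacobi identity permit. Topology may prevent it from doing so everywhere. For example, an oriented $4$-manifold carrying an oriented plane field of maximal growth is parallelizable, see \cite{KMS}; for existence results see \cite{Vo}, \cite{MA}. This leads to the following question.

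\begin{problem}
\emph{Which cohomology classes are dual to the loci where the growth of the flag slows down in a prescribed way?}
\end{problem}

Plane fields on $4$-manifolds were treated in \cite{KMS}. The general answer, formula \eqref{main} below, is due to M.~Kazarian and B.~Shapiro \cite{KS}. Their proof has three parts. First, the loci are realized as degeneracy loci of a bundle map, constructed from a quotient of a sheaf of Lie algebras with the help of a Hall basis. Next, W.~Fulton's determinantal formula \cite{F} is carried over to real bundles. Finally, transversality is checked for short commutators by a computation with Hall words, and is conjectured in general. (They attribute a partial result, up to codimension $m-\sqrt m$, to \cite{GV}.) In this note each of the three parts is replaced by a short direct argument.

\subsection{Definitions and notation}
Manifolds, maps and singular simplices are smooth, and cohomology has coefficients in $\mathbb Z_2$. Let $\dim M=m$ and $\rk\CV=n$, where $2\le n<m$; for other ranks nothing degenerates. Denote by $\CV^j_x\subset T_xM$ the span of the values at $x$ of the commutators of length $\le j$ of sections of $\CV$.

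Let $\fL^j$ be the component of degree $j$ of the free Lie algebra on $e_1,\dots,e_n$. Put
$$L_j=\fL^1\oplus\dots\oplus\fL^j,\qquad d_j=\dim\fL^j,\qquad a_j=\dim L_j .$$
The action of $GL_n$ on $L_j$ associates to $\CV$ a bundle $L_j(\CV)$. As usual, $w(F-E)=w(F)/w(E)$, and $w_i=0$ for $i<0$.

\subsection{Degeneracy loci}
For $r=(r_1\le\dots\le r_k)$ with entries between $0$ and $m$, set
$$\Si_r=\{x\in M:\ \dim\CV^j_x\le r_j\ \text{ for } j=1,\dots,k\}.$$
Let $R_j$ be the rectangular Young diagram with $a_j-r_j$ rows and $m-r_j$ columns, empty unless both numbers are positive. Let $Y(r)$ be the union of the $R_j$. Its area $c=|Y(r)|$ is the \emph{expected codimension} of $\Si_r$. We assume $c>0$, since otherwise $\Si_r=M$.

The nonempty $R_j$ are distinct, because $a_j$ increases strictly. The indices of the maximal ones form the \emph{reduced index set} $I$. Along $I$ the heights increase and the widths decrease. Thus the $i$th row and the $i$th column of $Y(r)$ have lengths
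\begin{align*}
\mu_i&=m-r_{\alpha(i)}, & \alpha(i)&=\min\{j\in I:\ a_j-r_j\ge i\},\\
\lambda_i&=a_{\beta(i)}-r_{\beta(i)}, & \beta(i)&=\max\{j\in I:\ m-r_j\ge i\}.
\end{align*}
In this notation the main result of \cite{KS}, their formula (11), reads
\begin{equation}\label{main}
\begin{aligned}
{[\Si_r]}&=\det\bigl(w_{\mu_i-i+j}(TM-L_{\alpha(i)}(\CV))\bigr)_{1\le i,j\le\lambda_1}\\
&=\det\bigl(w_{\lambda_i-i+j}(L_{\beta(i)}(\CV)^*-T^*M)\bigr)_{1\le i,j\le\mu_1}.
\end{aligned}
\end{equation}

We prove \eqref{main} under their hypothesis that $\Si_r$ has codimension $c$. As always with degeneracy loci, $\Si_r$ has to be counted with multiplicities. We also prove that for a generic distribution the hypothesis holds and the multiplicities equal $1$. The transversality theorem of \cite{KS} asserts this for $n\ge3$, $m\le a_3$ and for $n=2$, $m\le8$. The general case is their Main Conjecture, of which we know no earlier proof.

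\begin{remark}
Flagged determinantal formulas are due to Kempf--Laksov \cite{KL} and Fulton \cite{F}; for the passage from complex to real classes see \cite{BH}. The shortest earlier proof known to us is that of Anderson and Fulton \cite[\S1]{AF}, who follow a method of Kazarian. It passes through four cases of increasing generality, a tower of projective bundles, and raising operators. We borrow from it the setting and the combination of push-forwards with the Vandermonde identity (see also \cite{DP}). Our saving comes from the classical description of real flags as tuples of orthogonal lines. The tower becomes a product, and the Vandermonde determinant becomes the Euler class of the orthogonality conditions.

In the transversality proof, the idea of varying the highest derivatives of a frame is from \cite{KS}. Poincar\'e--Birkhoff--Witt bases adapted to an isotropy subalgebra are a standard tool of realization theory \cite{R1}, and the splitting of a Lie element by its last letter is Fox's free derivative \cite{Fo}.
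\end{remark}

The paper is organized as follows. In \S2 the bundle map is obtained from a partition of unity. In \S3 we prove the determinantal formula and deduce \eqref{main}. Transversality is formulated in \S4 and proved in \S5. We assume no result of \cite{KS} and no determinantal formula. The tools are the Leray--Hirsch theorem and the basic properties of Stiefel--Whitney classes \cite{H}, the Poincar\'e--Birkhoff--Witt theorem \cite{R2}, and the theorems of Sard and Thom on transversality \cite{EM}.

\section{$\Si_r$ as degeneracy loci of a bundle map}

\subsection{Construction of the map}
A local frame $X=(X_1,\dots,X_n)$ of $\CV$ trivializes $L_k(\CV)$. Substituting $X_i$ for $e_i$ turns each $u\in L_k$ into a vector field $X_u$, and this gives a local bundle map $\Phi^X:L_k(\CV)\to TM$.

\begin{theorem}\label{glue}
There is a bundle map $\Phi:L_k(\CV)\to TM$ which, over the domain of any frame $X$, equals $\Phi^X\circ(1+T)$ for an endomorphism $T$ taking each $L_j(\CV)$ into $L_{j-1}(\CV)$. It maps $L_j(\CV)_x$ onto $\CV^j_x$.
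\end{theorem}

\begin{proof}
Express a second frame $X'$ through $X$. By the Leibniz rule, a commutator of the $X'_i$ is computed by expanding it as if the coefficients were constant, and then adding a combination, with smooth coefficients, of shorter commutators of the $X_i$. The first part is the transition function of $L_k(\CV)$. Applying this to a basis of $L_k$ made of commutators, we see that $\Phi^{X'}$ has the form $\Phi^X\circ(1+T)$. This form is preserved by convex combinations with smooth coefficients. So we may glue the maps $\Phi^{X'}$ by a partition of unity. The same rule gives $\CV^j_x=\Phi^X(L_j(\CV)_x)$, and $1+T$ is an automorphism of $L_j(\CV)$.
\end{proof}

\subsection{Characteristic classes of $L_j(\CV)$}
These need no separate theory. If $\CV$ is a sum of line bundles with classes $\tau_1,\dots,\tau_n$, a nonzero commutator in the letters $e_{i_1},\dots,e_{i_h}$ spans a line bundle with class $\tau_{i_1}+\dots+\tau_{i_h}$. By the splitting principle,
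\begin{equation}\label{split}
w(L_j(\CV))=\prod(1+\tau_{i_1}+\dots+\tau_{i_h}),
\end{equation}
where the product is over any basis of $L_j$ made of commutators. This expresses \eqref{main} through $w(\CV)$ and $w(TM)$.

\subsection{Stratification by ranks}
Divide $\Hom(L_k,\R^m)$ into \emph{strata} according to the ranks $\rho=(\rho_1,\dots,\rho_k)$ of the restrictions to $L_1,\dots,L_k$. The \emph{degree} of $u\in L_k$ is the least $j$ with $u\in L_j$.

Given a map $\phi$, put $K_j=L_j\cap\ker\phi$. Since $K_j\cap L_{j-1}=K_{j-1}$, induction on $j$ gives a basis $B$ of $L_k$ containing bases of all the $L_j$ and all the $K_j$. Put $B_0=B\cap K_k$. The vectors $\phi(u)$, $u\in B\setminus B_0$, are linearly independent. The following lemma is standard.

\begin{lemma}\label{strata}
The stratum through $\phi$ is a submanifold of codimension $|Y(\rho)|$. Its tangent space consists of the maps $\psi$ with $\psi(K_j)\subset\phi(L_j)$ for all $j$. The same holds for any subflag of $L_1\subset\dots\subset L_k$, using only its indices.
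\end{lemma}

\begin{proof}
The bases $B$ show that a stratum is one orbit of the product of $GL_m$ and the group of automorphisms of the flag. Its tangent vectors are therefore the maps $A\phi+\phi C$, with $C$ preserving the flag, and these satisfy the inclusions. Conversely, given $\psi$ satisfying them, choose such a $C$ with $\phi C=\psi$ on $B_0$. Then $\psi-\phi C$ vanishes on $\ker\phi$, so it has the form $A\phi$. Finally, the inclusions impose $m-\rho_j$ conditions for each element of $B_0$ of degree $j$, and these numbers are the row lengths of $Y(\rho)$.
\end{proof}

\begin{definition}
A map from a flagged bundle such as $L_k(\CV)$ to a bundle of rank $m$ is \emph{transversal} at a point if, in local trivializations respecting the flag, it is transversal there to the strata. The distribution $\CV$ is \emph{transversal} if $\Phi$ is transversal everywhere.
\end{definition}

Since strata are orbits, the trivializations do not matter. In particular, by Theorem~\ref{glue}, $\Phi$ is transversal exactly where $\Phi^X$ is.

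\section{The determinantal formula and its application}

\subsection{Determinantal formula}
Consider a chain of maps of real vector bundles over a manifold $N$,
$$E_1\subset\dots\subset E_l\xrightarrow{\ f\ }F_1\twoheadrightarrow\dots\twoheadrightarrow F_l .$$
Let $f_t:E_t\to F_t$ be the composite maps; their kernels increase with $t$. Given integers $0<\ka_1<\dots<\ka_l=s$ with $\ka_t\le\rk E_t$, set
$$\Omega(f)=\{x\in N:\ \dim\ker f_t(x)\ge\ka_t\ \text{ for all } t\}.$$
For $1\le i\le s$ let $[i]$ be the least $t$ with $\ka_t\ge i$, and put
$$\nu_i=\rk F_{[i]}-\rk E_{[i]}+\ka_{[i]},\qquad c=\nu_1+\dots+\nu_s .$$
Call a point of $\Omega(f)$ \emph{simple} if $\dim\ker f_t=\ka_t$ there for all $t$, and no nonzero tangent vector $\xi$ satisfies
$$(\pa_\xi f_t)(\ker f_t)\subset\im f_t\quad\text{for all } t .$$
Derivatives are taken in trivializations in which all arrows other than $f$ are constant.

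\begin{proposition}\label{det}
The class $\det\bigl(w_{\nu_i-i+j}(F_{[i]}-E_{[i]})\bigr)_{1\le i,j\le s}$ is the image of a class $\theta\in H^c(N,N\setminus\Omega(f))$ with the following property. Let $\gamma:D\to N$ be a singular $c$-simplex whose boundary misses $\Omega(f)$, and let $f'$ be a bundle map over $D$ which agrees with $\gamma^*f$ over $\pa D$. If $\Omega(f')$ consists of finitely many simple points, then $\theta(\gamma)=\#\,\Omega(f')\bmod 2$.
\end{proposition}

\begin{proof}
Fix a Euclidean metric on $E_l$. Let $\pi:P\to N$ be the fiber product of the projective bundles $\mathbb P(E_{[1]}),\dots,\mathbb P(E_{[s]})$. Denote their tautological line bundles by $\ell_i$ and put $y_i=w_1(\ell_i)$. On $P$ consider the bundle
$$G=\bigoplus_i\Hom(\ell_i,F_{[i]})\ \oplus\ \bigoplus_{i<j}(\ell_i\otimes\ell_j)^*\ \oplus\bigoplus_{i<j\le\ka_{[i]}}\ell_i^* .$$
Its rank exceeds the dimension of the fiber of $\pi$ by $c$. Let $\sigma$ be the section whose components, in these three groups, are $f_{[i]}|_{\ell_i}$, the scalar products, and $0$.

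At a zero of $\sigma$ the lines $\ell_1,\dots,\ell_{\ka_t}$ are orthogonal and lie in $\ker f_t$. So all zeros lie over $\Omega(f)$. Pulling back the Thom class of $G$ by $\sigma$, we obtain a class $\varepsilon\in H^*(P,\pi^{-1}(N\setminus\Omega(f)))$ which lifts $\wt(G)$. By the Leray--Hirsch theorem, an absolute or relative class on $P$ is uniquely a combination of the monomials $\prod y_i^{h_i}$, $h_i<\rk E_{[i]}$, with coefficients from the base. Let $\pi_*$ take the coefficient of the highest monomial, and put $\theta=\pi_*\varepsilon$.

\emph{The image of $\theta$.} On a single projective bundle $\mathbb P(E)$ the relation $\sum_h w_h(E)y^{\rk E-h}=0$ gives $\pi_*y^h=w_{h-\rk E+1}(-E)$. Since $\wt(\Hom(\ell,F))=\sum_h w_h(F)y^{\rk F-h}$, it follows that
\begin{equation}\label{push}
\pi_*\bigl(y^h\,\wt(\Hom(\ell,F))\bigr)=w_{\rk F-\rk E+h+1}(F-E).
\end{equation}
The second group of summands of $G$ has top class $\prod_{i<j}(y_i+y_j)=\det(y_i^{j-1})$. Hence
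$$\wt(G)=\det\Bigl(y_i^{\,\ka_{[i]}-i+j-1}\,\wt(\Hom(\ell_i,F_{[i]}))\Bigr).$$
Row $i$ involves only the $i$th factor of $P$. So $\pi_*$ can be applied entry by entry, and \eqref{push} gives the required determinant.

\emph{The value of $\theta$.} Over $D$ the space $P$ is the product of $D$ and the fiber, and has dimension $\rk G$. The number $\theta(\gamma)$ is the value of $\varepsilon$ on its relative fundamental class. It therefore counts, mod $2$, the zeros of any section of $G$ which agrees with $\sigma$ over $\pa D$ and has only nondegenerate zeros.

Choose sections $v_1,\dots,v_s$ of $E_l$ over $D$, vanishing on $\pa D$, such that at each point of $\Omega(f')$ they are orthonormal and $v_1,\dots,v_{\ka_t}$ span $\ker f'_t$ for every $t$. Define $\sigma'$ like $\sigma$, but with $f'$ in place of $f$, and with $\langle\,\cdot\,,v_j\rangle|_{\ell_i}$ as the $(i,j)$ component of the third group. Its zeros lie over $\Omega(f')$. Over such a point, the first and third groups vanish exactly when $\ell_i\subset\operatorname{span}(v_1,\dots,v_i)$ for all $i$. The second group then forces $\ell_i=\R v_i$. Thus there is exactly one zero over each point of $\Omega(f')$.

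To see that this zero is nondegenerate, let $d\sigma'$ kill a vector $(\xi,\eta_1,\dots,\eta_s)$, where $\xi$ is tangent to $D$ and $\eta_i\in E_{[i]}$ is orthogonal to $v_i$. The first group gives
$$(\pa_\xi f'_{[i]})v_i+f'_{[i]}\eta_i=0 .$$
For $i\le\ka_t$ we may project this equation to $F_t$, obtaining $(\pa_\xi f'_t)v_i\in\im f'_t$. The point is simple, so $\xi=0$. Now $\eta_i\in\ker f'_{[i]}$, and the third group gives $\eta_i\in\operatorname{span}(v_1,\dots,v_{i-1})$. The second group gives $\langle\eta_j,v_i\rangle=-\langle\eta_i,v_j\rangle=0$ for $i<j$. So every $\eta_j$ vanishes.
\end{proof}

\subsection{Application to subbundles}
We return to $c=|Y(r)|$ and make precise the meaning of $[\Si_r]$.

\begin{definition}
Let $\gamma:D\to M$ be a singular $c$-simplex whose boundary misses $\Si_r$. By Sard's theorem, $\gamma^*\Phi$ can be changed away from $\pa D$ so that it is transversal at all points where its ranks satisfy $\rho_j\le r_j$ for every $j$. The number of these points mod $2$ is the \emph{intersection index} of $\gamma$ with $\Si_r$; the proof below shows that it is well defined. For a small simplex crossing $\Si_r$ transversally at one smooth point, this is the \emph{multiplicity} of $\Si_r$ mod $2$. A class in $H^c(M)$ is \emph{dual} to $\Si_r$ if its value on every cycle made of simplices with boundaries missing $\Si_r$ is the sum of their indices.
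\end{definition}

\begin{main}
Let $\Si_r$ have the expected codimension $c$; it is enough that it lie in a countable union of submanifolds of codimension $\ge c$. Then $\Si_r$ has a unique dual class, and this class is given by \eqref{main}. If $\CV$ is transversal, then the hypothesis holds, and the index of a simplex in general position is the number of its intersection points with $\Si_r$, mod $2$.
\end{main}

\begin{proof}
The rank conditions with $j\notin I$ are redundant. Indeed, if $R_j$ is empty, the $j$th condition always holds. If $\emptyset\ne R_j\subset R_{j'}$, it follows from the $j'$th: compare ranks when $j<j'$, and kernels when $j>j'$. So by Theorem~\ref{glue}, $\Si_r$ is the locus $\Omega(f)$ in each of the following two cases.
\begin{itemize}
\item The $E_t$ are the $L_j(\CV)$, $j\in I$; all $F_t=TM$; the map $f$ is $\Phi$; and the $\ka_t$ are the numbers $a_j-r_j$. Here $\nu_i=\mu_i$.
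\item All $E_t=T^*M$; the $F_t$ are the $L_j(\CV)^*$, $j\in I$, in decreasing order; the map $f$ is the transpose of $\Phi$; and the $\ka_t$ are the numbers $m-r_j$. Here $\nu_i=\lambda_i$.
\end{itemize}
The determinants of Proposition~\ref{det} are then the two determinants in \eqref{main}. The two cases have the same simple points, because an inclusion $\psi(\ker\phi)\subset\im\phi$ is equivalent to the same inclusion for the transposed maps.

Consider a point of $D$ counted in the definition of the index. There $Y(\rho)\supset Y(r)$, while transversality and Lemma~\ref{strata} give $|Y(\rho)|\le\dim D=c$. So the two diagrams coincide, and comparing their corners shows that $\rho_j=r_j$ for $j\in I$. By Lemma~\ref{strata} for the subflag indexed by $I$, these equalities define a submanifold of codimension $c$. It is a union of strata, so our map is transversal to it. The description of its tangent space now shows that the point is simple. The counted points are thus isolated, and they form a compact set, so they are finite in number.

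By Proposition~\ref{det}, in both cases $\theta(\gamma)$ is the index of $\gamma$. Summing over the simplices of a cycle, we see that both determinants are dual to $\Si_r$. By general position, every homology class of degree $c$ contains a cycle whose simplices have boundaries missing $\Si_r$. So the dual class is unique.

If $\CV$ is transversal, $\Si_r$ is a finite union of preimages of strata, which are submanifolds of codimensions $|Y(\rho)|\ge c$. For a simplex transversal to them, $\gamma^*\Phi$ needs no change.
\end{proof}

\begin{example}
Let $n=2$, $m=4$, $r=(2,2,4)$. Then $Y(r)$ is a row of two boxes, and \eqref{split} gives $w(L_2(\CV))=w(\CV)(1+w_1(\CV))$. As in \cite{KMS},
$$[\Si_r]=w_2(TM-L_2(\CV))=w_2(TM)+w_2(\CV)+w_1(\CV)^2 .$$
\end{example}

\begin{remark}
Multiplicities, which are left implicit in \cite{KS}, cannot be omitted. On the $3$-torus let $\CV$ be the kernel of $\cos h\,dx+\sin h\,dy$, where $h=z-\sin z$. Then $\Si_{(2,2,3)}=\{1-\cos z=0\}$ is a homologically nontrivial torus of the expected codimension $1$. All the bundles are trivial, so \eqref{main} gives $0$. The torus has multiplicity $2$.
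\end{remark}

\section{The transversality property}

In suitable local coordinates $\CV$ has a unique frame of the form
$$X_i=\frac{\pa}{\pa x_i}+\sum_{b>n}g_{ib}\frac{\pa}{\pa x_b},\qquad i=1,\dots,n .$$
Let $J_k$ be the space of $(k-1)$-jets at $0$ of the functions $g_{ib}$, and let $W\subset\R^m$ be spanned by the last $m-n$ basis vectors. The map $\phi:u\mapsto X_u(0)$ depends only on this jet, and modulo $W$ it is the same for all jets. So we obtain a map
$$\Psi_k:J_k\to Mat_k,$$
where $Mat_k\subset\Hom(L_k,\R^m)$ is an affine subspace parallel to $\Hom(L_k,W)$.

By Lemma~\ref{strata}, all maps with values in $\phi(L_1)$ are tangent to the stratum of $\phi$. Since $\phi(L_1)\oplus W=\R^m$, the subspace $Mat_k$ is transversal to the strata. It thus inherits a stratification with the same codimensions.

For $\phi\in Mat_k$, let $p$ be the least $j\le k$ with $\dim K_j\ge1$, and $q$ the least with $\dim K_j\ge2$; put $\infty$ if there is none. Since $K_1=0$, we have $2\le p\le q$. If $n=2$, then $q\ge3$, because $d_2=1$.

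\begin{trans}
For all $n$, $m$ and $k$ the following statements hold.
\begin{enumerate}
\item[(a)] $\Psi_k$ is a submersion at every jet for which $p+q>k$. In particular, it is a submersion everywhere if $k\le3$, or if $n=2$ and $k=4$.
\item[(b)] For each stratum $S$, either $\Psi_k$ is transversal to $S$, or $\Psi_k^{-1}(S)$ lies in a submanifold of codimension $>m$.
\item[(c)] Transversal distributions form a residual set in the Whitney $C^\infty$-topology.
\end{enumerate}
\end{trans}

The second sentence of (a) is the submersion statement of \cite{KS}, and (b) gives their Main Conjecture. They normalize $g_{ib}(0)=0$. This makes no difference, since the linear change $x_b\mapsto x_b-\sum_i g_{ib}(0)x_i$ identifies $\Psi_k$ with the product of their map and an identity map.

\section{Proof of the transversality theorem}

\subsection{The submersion property}
The enveloping algebra $U$ of the free Lie algebra is the free associative algebra on $e_1,\dots,e_n$. Let $U_j$ be the span of the words of length $\le j$, with $U_{-1}=0$. Substituting $X_i$ for $e_i$ turns each $A\in U$ into a differential operator $X_A$.

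Fix a frame $X$ and a basis $B$ for its map $\phi$ as in \S2.3. Order $B$ so that $B_0$ comes first. A \emph{monomial} is a nondecreasing product of elements of $B$, and its degree is the sum of their degrees. Call it \emph{long} if it has at least two factors. The leading terms of the elements of $B$ form a homogeneous basis of $L_k$. So, by the Poincar\'e--Birkhoff--Witt theorem, the monomials of degree $\le j$ form a basis of $U_j$ for each $j\le k$.

\begin{lemma}\label{long}
Let $p+q>k$. If $A\in U_{k-1}$ and $(X_Af)(0)=0$ for all functions $f$, then each $Ae_i$ is a linear combination of long monomials.
\end{lemma}

\begin{proof}
A monomial beginning with an element of $B_0$ defines the zero functional at $0$. The other monomials have no factors in $B_0$. Their functionals are linearly independent, because their principal symbols at $0$ are distinct products of the independent vectors $\phi(u)$, $u\in B\setminus B_0$. Hence $A$ is a sum of products $uA'$ with $u\in B_0$ and $A'\in U_{k-1-\deg u}$.

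The expansion of $A'e_i$ consists of nonempty monomials of degree $\le k-\deg u$. They contain no element of $B_0$ other than $u$, since two distinct elements of $B_0$ have total degree $\ge p+q>k$. Multiplying them on the left by $u$ therefore gives long monomials.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Suppose that $d\Psi_k$ is not onto. Then there are $z_b\in L_k$, $n<b\le m$, not all zero, such that the first variation of
\begin{equation}\label{form}
\sum_{b>n}(X_{z_b}x_b)(0)
\end{equation}
vanishes under every variation of the $g_{ib}$. Let $z=z_{b_0}$ have the largest degree, say $j$. Write $z=\sum_iA_ie_i$ with $A_i\in U_{j-1}$.

Fix $i$ and vary $X_i$ in the direction $f\,\pa/\pa x_{b_0}$. Each occurrence of $e_i$ in a word $\omega'e_i\omega''$ of $z_b$ contributes
$$X_{\omega'}\Bigl(f\cdot\frac{\pa}{\pa x_{b_0}}X_{\omega''}x_b\Bigr)(0)$$
to the variation of \eqref{form}. If $\omega'$ has length $\le j-2$, the Leibniz rule writes this as $(X_Cf)(0)$ with $C\in U_{j-2}$ independent of $f$. Otherwise $\omega''$ is empty, and the contribution is $(X_{\omega'}f)(0)$ for $b=b_0$ and zero for $b\ne b_0$. So the whole variation is $(X_{\tilde A_i}f)(0)$, where $\tilde A_i\equiv A_i \pmod{U_{j-2}}$.

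This vanishes for all $f$ and $i$. By Lemma~\ref{long}, $\sum_i\tilde A_ie_i$ is a combination of long monomials. But it is congruent to $z$ modulo $U_{j-1}$, and the expansion of $z$ contains a one-factor monomial of degree $j$. This is a contradiction.
\end{proof}

\subsection{The remaining strata}
We need the inequality
\begin{equation}\label{ineq}
a_{p+q-1}\ge a_p+a_q-1\qquad(2\le p\le q).
\end{equation}
A homogeneous element of $U$ commuting with $e_1$ begins with $e_1$, and so by induction is a multiple of a power of $e_1$. Hence $[e_1,\,\cdot\,]$ is injective on $\fL^j$ for $j\ge2$, and $d_2\le d_3\le\cdots$. Also, $d_1=n$, $d_2=n(n-1)/2$ and $d_3=(n^3-n)/3$ satisfy $d_3\ge d_1+d_2-1$. Therefore
$$a_{p+q-1}-a_q=d_{q+1}+\dots+d_{q+p-1}\ge d_3+\sum_{j=3}^pd_j\ge a_p-1 .$$

\begin{proof}[Proof of \textup{(b)}]
The ranks $\rho_j$ and the numbers $p,q$ are constant on $S$. If $p+q>k$, apply (a). Otherwise put $h=p+q-1$, so that $q\le h<k$. Let $S'$ be the stratum of $Mat_h$ with ranks $\rho_1,\dots,\rho_h$. By (a), $\Psi_h$ is a submersion along $\Psi_h^{-1}(S')$.

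If $\rho_h=m$, then $S$ is the full preimage of $S'$ in $Mat_k$, and so $\Psi_k$ is transversal to $S$.

If $\rho_h<m$, then $\Psi_k^{-1}(S)$ lies in the preimage of $\Psi_h^{-1}(S')$, a submanifold of codimension $|Y(\rho_1,\dots,\rho_h)|$. This diagram has $a_h-\rho_h\ge a_h-m+1$ nonempty rows. The first two have lengths $m-\rho_p\ge m-a_p+1$ and $m-\rho_q\ge m-a_q+2$. By \eqref{ineq}, its area is at least
\[(m-a_p+1)+(m-a_q+2)+(a_h-m-1)\ge m+1 .\qedhere\]
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Countably many charts as in \S4 cover the Grassmann bundle of $n$-planes in $TM$. Thom's theorem says that, for a residual set of sections of this bundle, the jet extension is transversal to each of countably many given submanifolds of the jet space. Apply it in each chart to the submanifolds provided by (b). The jets of a generic $\CV$ then miss those of codimension $>m$, and are transversal to $\Psi_k^{-1}(S)$ for the other strata $S$. Since $\Phi^X$ is the composite of the jet extension with $\Psi_k$, it is transversal.
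\end{proof}

\section{Final remarks}

\noindent{\bf 1.} For a generic distribution of any rank on any manifold, the points with $\dim\CV^j_x=\rho_j$, $j\le k$, form a submanifold of codimension $|Y(\rho)|$, possibly empty. Thus \eqref{main} applies to every $r$, with all multiplicities equal to $1$.

\medskip
\noindent{\bf 2.} Part (a) says nothing about jets with $p+q\le k$. For them a new relation appears, since the commutator of two vector fields vanishing at $0$ also vanishes there; compare \cite[Lemma 2]{KS}. Such jets matter for families of distributions with many parameters, about which \cite{KS} also asks.

\begin{problem}
Find the codimension of $\Psi_k^{-1}(S)$ for every stratum $S$.
\end{problem}

\end{document}
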